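\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,esint}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\A}{\mathcal A}
\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\vp}{\varphi}
\newcommand{\ff}{\mathbf f}
\newcommand{\ba}{\mathbf a}
\newcommand{\one}{\mathbf 1}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title[Gradient estimates for equations with $p(x)$ growth]{Gradient estimates for equations with $p(x)$ growth: discontinuous exponents and smallness conditions of optimal order}
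\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the global Calder\'on--Zygmund implication $|\ff|^{p(\cdot)}\in L^{q(\cdot)}\Rightarrow|\nabla u|^{p(\cdot)}\in L^{q(\cdot)}$ for equations of $p(x)$-Laplace type in the range $1-\delta\le q^-\le q^+<\infty$. The exponent $p(\cdot)$ need not be continuous. We only ask that its logarithmic mean oscillation lie below a threshold, and this threshold does not depend on $q(\cdot)$. An example with a log-H\"older exponent shows that the threshold cannot be removed. The BMO seminorm of the nonlinearity and the one-sided flatness of the domain are required to be $O(1/q^+)$, which is the optimal order.
\end{abstract}

\maketitle

\section{Introduction}

Nonlinear Calder\'on--Zygmund theory began with the work of Iwaniec \cite{Iw} on the $p$-Laplacian. Its aim is to transfer integrability from the datum of an equation to the gradient of the solution. We study this question for the scalar problem
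\begin{equation}\label{pde}
\dv\A(x,\nabla u)=\dv(|\ff|^{p(x)-2}\ff)\ \text{ in }\Om,\qquad u=0\ \text{ on }\partial\Om,
\end{equation}
where $\Om\subset\R^n$, $n\ge2$, is bounded and open, and $\A$ behaves like $|\zeta|^{p(x)-2}\zeta$. In qualitative form, the estimate we are after is
\begin{equation}\label{cz}
|\ff|^{p(\cdot)}\in L^{q(\cdot)}(\Om)\ \Longrightarrow\ |\nabla u|^{p(\cdot)}\in L^{q(\cdot)}(\Om).
\end{equation}

Acerbi and Mingione \cite{AM} proved the interior version of \eqref{cz} for all constant $q>1$, assuming that the modulus of continuity $\rho$ of $p(\cdot)$ satisfies
\begin{equation}\label{van}
\lim_{r\to0}\rho(r)\log(1/r)=0 .
\end{equation}
Byun, Ok and Ryu \cite{BOR} treated Reifenberg flat domains and small BMO nonlinearities, and Byun and Ok \cite{BO} allowed log-H\"older $q(\cdot)$ with $q^->1$. Adimurthi, Byun and Park \cite{ABP} reached the end point $q^-=1$ on quasiconvex domains. In these three papers $\rho(r)\log(1/r)$ has to be small \emph{in terms of $q$}, so that one is led back to \eqref{van} if all $q$ are wanted.

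Diening and Schwarzacher \cite{DS} observed that the smallness may be imposed on a mean oscillation of $p(\cdot)$. H\"ast\"o, Lee and Ok \cite{HLO} proved interior estimates under a vanishing mean oscillation condition, for general growth. Both works retain log-H\"older continuity. Recently Adamadze, Balci and Diening \cite{ABD} obtained higher integrability and local boundedness under a Muckenhoupt condition, which admits discontinuous exponents. Their class contains all log-H\"older exponents, and we shall see that it is too large for \eqref{cz} to hold for all $q$.

We improve the main theorem of \cite{ABP} as follows.
\begin{enumerate}
\item \emph{One smallness condition on $p(\cdot)$ gives \eqref{cz} for all $q(\cdot)$.} In particular, \eqref{van} can be replaced by $\limsup_{r\to0}\rho(r)\log(1/r)\le c$ with a structural constant $c>0$. To our knowledge this is new even for interior estimates for $p(x)$-harmonic functions.
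\item \emph{No continuity of $p(\cdot)$ is needed.} The condition involves only mean oscillations.
\item The nonlinearity and the boundary need only be $c/q^+$-small, and only the exterior half of the definition of a quasiconvex domain is used.
\item The range is $q^-\ge1-\delta$, with $\delta$ independent of $q(\cdot)$, and very weak solutions are allowed.
\end{enumerate}
We also show that \eqref{cz} is false for general log-H\"older $p(\cdot)$. As a result, all three smallness conditions are of optimal order in $q^+$. For constant $p$, the linear relation in (3) was found for matrix weights by Balci, Diening, Giova and Passarelli di Napoli \cite{BDGP}, and for domains with small Lipschitz constant by Balci, Byun, Diening and Lee \cite{BBDL}. Estimates below the natural exponent go back to \cite{IS,Le}; see also \cite{AP,BL}.

The reason for (1) is the following. On a ball $B$ of radius $r$ where $|\nabla u|\approx\la$, the exponent acts like the coefficient $\la^{p(x)-p_B}$. If $p$ oscillates by $\gamma/\log(1/r)$, this coefficient oscillates by about $\gamma\log\la/\log(1/r)$. The energy estimate bounds this by $C\gamma$. But once $\nabla u\in L^q$, we have $\la\lesssim r^{-n/q}$, and the bound improves to $C\gamma/q$. We prove that an oscillation of size $\ka$ permits integrability up to the power $c/\ka$, also at the boundary. So if $\gamma$ is below a fixed threshold, $q$ can be doubled again and again.

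Sections \ref{s:ass} and \ref{s:main} contain the assumptions and the results. Section \ref{s:back} collects the tools, and Section \ref{s:apriori} the a priori estimates. The covering argument is in Section \ref{s:cov}, and the main theorems are proved in Section \ref{s:cz}. The counterexample is in the Appendix.

\section{Assumptions on $p(\cdot)$, $\A$ and $\Om$}\label{s:ass}

Fix $R\in(0,1/2]$. We write $(h)_B=\fint_Bh\,dx$ and $p_B=(p)_B$.

\subsection{The exponents}
Let $p:\R^n\to[p^-,p^+]\subset(1,\infty)$ be measurable, and put
\[
[p]_R:=\sup_{B=B_r(y),\ r\le R}\ \log\frac1r\ \fint_B|p-p_B|\,dx .
\]
If $\rho(r)\log(1/r)\le\gamma$ for small $r$, then $[p]_R\le2\gamma$ for small $R$. Following Lerner \cite{Ler}, consider also $p(x)=3+\sin(\gamma\log\log(1/|x|))$ for $|x|<1/e$, extended by $3$. By Poincar\'e's inequality $[p]_R\le C(n)\gamma$, although $p$ takes all values in $[2,4]$ in every neighbourhood of the origin.

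The exponent $q:\R^n\to[q^-,q^+]$ is log-H\"older continuous: $|q(x)-q(y)|\le q_{\log}/\log(1/|x-y|)$ for $|x-y|\le1/2$. The constant $q_{\log}$ may be large.

\subsection{The nonlinearity}
The field $\A:\R^n\times\R^n\to\R^n$ is measurable in $x$, continuous in $\zeta$, and $C^1$ in $\zeta\ne0$. For some $\mu\in[0,1]$ and $\Lambda_0,\Lambda_1>0$, with $|\zeta|_\mu=(\mu^2+|\zeta|^2)^{1/2}$, we assume
\begin{equation}\label{str}
|\A(x,\zeta)|+|\zeta|_\mu|D_\zeta\A(x,\zeta)|\le\Lambda_1|\zeta|_\mu^{p(x)-1},\qquad
\ip{D_\zeta\A(x,\zeta)\xi}{\xi}\ge\Lambda_0|\zeta|_\mu^{p(x)-2}|\xi|^2 .
\end{equation}
Its oscillation is measured as in \cite{BOR,ABP}:
\[
\Theta_B(x):=\sup_{\zeta\ne0}\bigg|\frac{\A(x,\zeta)}{|\zeta|_\mu^{p(x)-1}}-\bigg(\frac{\A(\cdot,\zeta)}{|\zeta|_\mu^{p(\cdot)-1}}\bigg)_{\!B}\bigg|,\qquad
[\A]_R:=\sup_{B=B_r(y),\ r\le R}\fint_B\Theta_B\,dx .
\]

\subsection{The domain}
Let $[\Om]_R$ be the least $\ka\ge0$ such that for all $z\in\partial\Om$ and $r\le R$ there is a unit vector $\nu$ with
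\begin{equation}\label{flat}
\ip{x-z}{\nu}\ge-\ka r\qquad\text{for all }x\in\Om\cap B_r(z).
\end{equation}
Convex domains have $[\Om]_R=0$. A $(\ka,R)$-Reifenberg flat domain has $[\Om]_R\le\ka$, and so does a $(\ka,\sigma,R)$-quasiconvex domain in the sense of \cite{ABP}, for any $\sigma$.

\subsection{Solutions and notation}
We extend $\ff$ by zero. A \emph{very weak solution} of \eqref{pde} is a function $u\in W^{1,1}(\R^n)$, vanishing a.e.\ outside $\Om$, such that $|\nabla u|^{p-1}$ and $|\ff|^{p-1}$ are integrable and the equation holds in distributions. By truncation and mollification, every Lipschitz function vanishing outside $\Om$ is then a test function. Weak solutions in $W^{1,p(\cdot)}_0(\Om)$ are very weak solutions.

A constant is \emph{universal} if it depends only on $n,p^\pm,\Lambda_0,\Lambda_1$. The ball $tB$ is concentric with $B$, and $M$ is the uncentred maximal operator over balls. We write
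\[
\|h\|_{m,B}=\Big(\fint_B|h|^m\Big)^{1/m},\qquad L(u,B)=\fint_B(1+|\nabla u|),\qquad E(u,B)=\fint_B|\nabla u-(\nabla u)_B| .
\]

\section{Main theorems}\label{s:main}

We begin with the estimate on small balls, which may meet the boundary.

\begin{theorem}\label{t:loc}
There are universal constants $\delta,\gamma_0\in(0,1/4)$ with the following property. Let $1-\delta\le q^-\le q^+<\infty$, and suppose that \eqref{str} holds and that, for some $R$,
\begin{equation}\label{small}
[p]_R\le\gamma_0,\qquad [\A]_R+[\Om]_R\le\frac{\gamma_0}{q^+}.
\end{equation}
Let $X:=1+\int_\Om|\ff|^{p(x)q(x)}dx<\infty$, and let $u$ be a very weak solution of \eqref{pde} with $|\nabla u|^{(1-\delta)p(\cdot)}\in L^1(\Om)$. Then for every ball $B=B_r(x_0)$ with $r\le C^{-1}X^{-\varkappa}$,
\begin{equation}\label{loc}
\fint_B|\nabla u|^{p(x)q(x)}dx\le C\Big(1+\fint_{2B}|\nabla u|\,dx\Big)^{p_Bq(x_0)}+C\fint_{2B}|\ff|^{p(x)q(x)}dx .
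\end{equation}
Here $\varkappa=\varkappa(n,p^+,q^+)$, and $C$ depends only on $n,p^\pm,\Lambda_0,\Lambda_1,q^+,q_{\log},R$ and $\operatorname{diam}\Om$.
\end{theorem}

The global estimate follows, with constants of the same kind.

\begin{theorem}\label{t:glob}
Under the assumptions of Theorem \ref{t:loc}, there is $\varkappa'=\varkappa'(n,p^+,q^+)$ such that
\[
\int_\Om|\nabla u|^{p(x)q(x)}dx\le C\Big(1+\int_\Om|\ff|^{p(x)q(x)}dx\Big)^{\varkappa'}.
\]
If in addition $q^-\ge1$ and $[p]_R\le\gamma_0/q^+$, then
\begin{equation}\label{expl}
\int_\Om|\nabla u|^{p(x)q(x)}dx\le C\int_\Om|\ff|^{p(x)q(x)}dx+C\Big(1+\int_\Om|\ff|^{p(x)}dx\Big)^{2q^+-1}.
\end{equation}
\end{theorem}

Estimate \eqref{expl} contains \cite[Theorem 3.2]{ABP}, where the power is $n(M^+-1)+M^+$ with $M^+>q^+$. For the $p(x)$-Laplacian on a convex or $C^1$ domain, the second condition in \eqref{small} holds for small $R$. Thus the single condition $[p]_R\le\gamma_0(n,p^\pm)$ gives \eqref{cz} for every bounded log-H\"older $q(\cdot)\ge1-\delta$. This condition cannot be dropped.

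\begin{theorem}\label{t:ex}
Let $\Om$ be the unit disc in $\R^2$ and let $q>1$ be constant. There are a log-H\"older continuous $p:\R^2\to[3/2,5/2]$ and $\ff\in L^\infty(\Om)$ such that the weak solution of \eqref{pde} with $\A=|\zeta|^{p(x)-2}\zeta$ satisfies $|\nabla u|^{p(\cdot)}\notin L^q(\Om)$.
\end{theorem}

\begin{remark}
The example for $q=2$ serves for all $q\ge2$. So the largest admissible value of $[p]_R$ stays between two positive constants as $q\to\infty$.

The order $1/q^+$ in \eqref{small} is optimal by two classical examples with $n=p=2$. Let $\alpha=1-1/q$ with $q\ge4$. Meyers' function $r^\alpha\cos\theta$ \cite{Me} solves the homogeneous equation for $\A=\alpha^2\zeta+(1-\alpha^2)\ip{\zeta}{x}x/|x|^2$, and $[\A]_R\le C/q$. The function $r^\alpha\sin\alpha\theta$ is harmonic in a sector of opening $\pi/\alpha$, and $[\Om]_R\le C/q$ for small $R$. Neither gradient belongs to $L^{2q}$ near the origin.
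\end{remark}

\begin{remark}
We do not determine the best values of $\gamma_0$ and $\delta$, and we do not discuss existence when $q^-<1$. Even for the $p$-Laplacian with constant $p\ne2$, the power $(1-\delta)p$ cannot be lowered to an arbitrary number above $\max\{1,p-1\}$; see \cite{CT,Sch}.
\end{remark}

\section{Background material}\label{s:back}

\subsection{Standing conventions}
Until the end of Section \ref{s:cov} we fix $\gamma\in(0,\gamma_1]$ and $\beta\in(0,2n]$, and assume
\begin{equation}\label{stand}
[p]_R\le\gamma,\qquad[\A]_R+[\Om]_R\le\ka:=\gamma\beta .
\end{equation}
The universal number $\gamma_1\le 1/(16n)$ will be decreased finitely many times. In Sections \ref{s:back} and \ref{s:apriori}, the constants $c,C$ are universal and are not affected by this. Constants $C_m,C_\tau$ depend also on the indicated parameter, and $C_*$ may depend also on $\gamma$ and $\beta$.

Unless stated otherwise, $B$ is a ball of radius $r\le R_0$. The number $R_0$ depends on $R,\gamma,\beta$ and the universal data, and is also decreased finitely many times. In particular we may use $C_*\le r^{-\beta/2}$.

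By \eqref{flat}, for $z\in\partial\Om$ and $r\le R$,
\begin{equation}\label{cork}
B_r(z)\setminus\overline\Om\ \text{ contains a ball of radius }r/4 .
\end{equation}

We subtract the bounded field $\A(x,0)$ on both sides of \eqref{pde} and keep the name $\A$. Thus $\A(x,0)=0$, the bounds on $D_\zeta\A$ are unchanged, and
\begin{equation}\label{mono}
\begin{gathered}
|\A(x,\zeta)|\le C(1+|\zeta|)^{p-1},\qquad\ip{\A(x,\zeta)}{\zeta}\ge c(1+|\zeta|)^p-C,\\
\ip{\A(x,\zeta)-\A(x,\xi)}{\zeta-\xi}\ge c(\mu^2+|\zeta|^2+|\xi|^2)^{\frac{p-2}2}|\zeta-\xi|^2 .
\end{gathered}
\end{equation}
With $G:=1+|\nabla u|$ and $F:=1+|\ff|$, the equation becomes
\begin{equation}\label{eq}
\dv\ba=0,\qquad\ba:=\A(x,\nabla u)-\mathbf F,\qquad|\mathbf F|\le CF^{p-1}.
\end{equation}
The quantity $[\A]_R$ still refers to the original field. It is used only in Lemma \ref{l:freeze}.

\subsection{Consequences of the John--Nirenberg inequality}
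The function $\log(1/r)\,p$ has BMO seminorm at most $C\gamma$ on the smallest cube containing $B$. Hence, as in \cite{ABD},
\begin{equation}\label{jn}
\fint_Br^{-b|p-p_B|}\,dx\le2\qquad\text{if }0\le b\le c/\gamma .
\end{equation}
Call a number $\la$ \emph{admissible} for $B$ if $1\le\la\le r^{-20n}$. For such $\la$,
\begin{equation}\label{mom}
\omega:=\la^{p-p_B}\quad\text{satisfies}\quad\fint_B\max\{\omega,\omega^{-1}\}^m\le2\quad\text{for }0\le m\le c/\gamma .
\end{equation}
Moreover $\la^{p_B}\approx\la^{p_{B'}}$ for nested balls $B,B'$ of comparable size. Only finitely many universal bounds on $m$ will be needed, and we take $\gamma_1$ small enough for all of them.

\begin{lemma}\label{l:freeze}
There is $x_B\in B$ such that $p_0:=p(x_B)$ and $\A_0:=\A(x_B,\cdot)$ satisfy $|p_0-p_B|\le3\gamma/\log(1/r)$ and
\[
|\A(x,\zeta)-\A_0(\zeta)|\le\Xi(x)|\zeta|^{p_0-1}+C\qquad\text{for }x\in B,\ |\zeta|\le r^{-4\beta},
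\]
where $\Xi\ge\ka$ and $\|\Xi\|_{m,B}\le C_m\ka$ for $1\le m\le c/\gamma$.
\end{lemma}

\begin{proof}
By Chebyshev's inequality we can choose $x_B$ with the stated bound on $p_0$ and with $\Theta_B(x_B)\le3\ka$. The constant $C$ accounts for $|\zeta|\le1$ and for the subtraction of $\A(x,0)$. If $1\le|\zeta|\le r^{-4\beta}$, then $1\le|\zeta|_\mu\le r^{-5\beta}$, so we may take
\[
\Xi=C\big(\ka+\Theta_B+r^{-5\beta|p-p_0|}-1\big).
\]
By the triangle inequality, the mean oscillation of $\Theta_B$ on a ball $B'$ of radius at most $R$ is bounded by $2(\Theta_{B'})_{B'}\le2\ka$. Since $(\Theta_B)_B\le\ka$, the John--Nirenberg inequality gives $\|\Theta_B\|_{m,B}\le C_m\ka$. For $Y=5\beta\log(1/r)|p-p_0|$, \eqref{jn} gives $\|Y\|_{2m,B}\le C_m\ka$ and $\|e^Y\|_{2m,B}\le C$. Finally $e^Y-1\le Ye^Y$.
\end{proof}

\subsection{The maximal function}
Put $b_0=\min\{1,p^--1\}$, $a=p^--b_0/4>1$ and $\sigma=(1+a)/2$. A \emph{gauge} is a positive, locally Lipschitz function $\Phi$ on $(0,\infty)$ with $t|\Phi'(t)|\le\frac{b_0}4\Phi(t)$. We write $\vp(t)=t^{p(x)}\Phi(t)$, suppressing $x$. Then $\vp(t)/t^a$ increases and $\vp(t)/t^{p^++1}$ decreases. For $s,t>0$ and $\tau\in(0,1)$,
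\begin{equation}\label{young}
\begin{aligned}
\Phi(t)(ts^{p-1}+t^{p-1}s)&\le\tau\vp(t)+C_\tau\vp(s),\\
\vp(s)&\le\tau\vp(t)+C_\tau\Phi(t)s^p\qquad\text{if }s\le t .
\end{aligned}
\end{equation}
Both follow by separating the case where $s/t$ is small. All constants below are uniform over gauges.

\begin{lemma}\label{l:max}
Let $h\ge0$ be integrable, and let $\la$ be admissible for $B$.
\begin{enumerate}
\item[(a)] If $(h)_B\ge\la$, then $\int_B\vp(\la)\le C\int_{B\cap\{h>\la/2\}}\vp(\la)(h/\la)^\sigma\le C\int_B\vp(h)$.
\item[(b)] If $\int_B\vp(h)\le C\int_B\vp(\la)$, then $\|h\|_{\sigma,B}\le C\la$.
\item[(c)] If $h\ge1$ on $B$, $h=0$ outside $B$ and $(h)_B\le r^{-19n}$, then $\int_B\vp(Mh)\le C\int_B\vp(h)$.
\item[(d)] If $\la_0\ge C(n,R_0)(1+\|h\|_{L^1})^2$, then $\int_{\{Mh>\la_0\}}\vp(Mh)\le C\int_{\R^n}\vp(h)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\vp(\la)=\omega\la^{p_B}\Phi(\la)$ and $1\le(\omega)_B\le2$. Put $Y=(h/\la)\one_{\{h>\la/2\}}$, so that $\vp(\la)Y^a\le C\vp(h)$. In (a), H\"older's inequality and \eqref{mom} give $\frac12\le(Y)_B\le C(\omega Y^\sigma)_B^{1/\sigma}$. In (b) they give $\|Y\|_{\sigma,B}\le C(\omega Y^a)_B^{1/a}\le C$.

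In (c), set $\la_0=5^n(h)_B$. In both (c) and (d), consider a level $\la\ge\la_0$ and a ball $B'$ of radius $\rho$ with $(h)_{B'}>\la$. Then $\la|B'|\le\|h\|_{L^1}$. In case (c) this gives $5\rho\le r$ and $\la\le5^n(5\rho)^{-19n}$. In case (d) it gives $|B'|\le\la^{-1/2}$. So in both cases $5\rho\le R_0$ and $\la$ is admissible for $5B'$. Vitali's lemma and (a) yield
\[
\int_{\{Mh>\la\}}\vp(\la)\le C\int_{\{h>\la/2\}}\vp(\la)(h/\la)^\sigma\le C\int_{\{h>\la/2\}}\vp(h)(\la/h)^{a-\sigma}.
\]
Summing over $\la=2^j\la_0$, $j\ge0$, bounds the integral over $\{Mh>\la_0\}$. In (c), the remaining part of $B$ is handled by (a) with $\la=(h)_B$.
\end{proof}

\subsection{Three known lemmas}
The first is the Lipschitz truncation; see \cite{Le,DMS}.

\begin{lemma}\label{l:lip}
Let $D=\Om\cap B$ or $D=\Om$, let $z\in W^{1,1}(\R^n)$ vanish a.e.\ outside $D$, and let $\la>0$. If $D=\Om$, assume $\la\ge R^{-n}\|\nabla z\|_{L^1}$. There is a $C\la$-Lipschitz function $z_\la$, vanishing outside $D$, with $z_\la=z$ and $\nabla z_\la=\nabla z$ a.e.\ on $\{M|\nabla z|\le\la\}$.
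\end{lemma}

\begin{proof}
At Lebesgue points, $|z(x)-z(y)|\le C|x-y|(M|\nabla z|(x)+M|\nabla z|(y))$. Let $d=\dist(x,D^c)$. If $d\le R$, then $z$ vanishes on a fixed portion of $B_{2d}(x)$ by \eqref{cork}, so $|z(x)|\le Cd\,M|\nabla z|(x)$. If $d>R$, Sobolev's inequality gives $|z(x)|\le CR(M|\nabla z|(x)+R^{-n}\|\nabla z\|_{L^1})$. So $z$ has a $C\la$-Lipschitz representative on $\{M|\nabla z|\le\la\}\cup D^c$. Extend it by McShane's theorem.
\end{proof}

The second is the excess decay for autonomous equations, which originates in \cite{Li}. The form below is in \cite[Theorem 4.1]{An}, for the growth function $(\mu^2+t^2)^{(p_0-2)/2}$. The indices of this function lie between $\min\{p^--2,0\}$ and $\max\{p^+-2,0\}$, so the constants are universal.

\begin{lemma}\label{l:dec}
There is a universal $\alpha_0>0$ such that every weak solution $v\in W^{1,p_0}(B)$ of $\dv\A_0(\nabla v)=0$ satisfies $E(v,\theta B)\le C\theta^{\alpha_0}E(v,B)$ for $0<\theta\le1$.
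\end{lemma}

The third is the Gurov--Reshetnyak lemma, with the sharp order due to Bojarski \cite{Bo}.

\begin{lemma}\label{l:gr}
Let $h\ge0$ satisfy $\fint_Q|h-(h)_Q|\le\varepsilon(h)_Q$ for all dyadic subcubes $Q$ of a cube $Q_0$. Then $\|h\|_{t,Q_0}\le C(n)(h)_{Q_0}$ for $1\le t\le c(n)/\varepsilon$.
\end{lemma}

\begin{proof}
The maximal dyadic cubes $Q'\subset Q$ with $(h)_{Q'}>(1+2\varepsilon)(h)_Q$ fill at most half of $Q$. Comparison with the parent of $Q'$ gives $(h)_{Q'}\le(1+2^n\varepsilon)(1+2\varepsilon)(h)_Q$. Iterating, we get $|\{h>(1+C\varepsilon)^k(h)_{Q_0}\}|\le2^{-k}|Q_0|$ for all $k$, and the claim follows.
\end{proof}

\section{A priori estimates}\label{s:apriori}

A universal number $\delta_1\in(0,b_0/4]$ will be fixed in the next proof. We say that $u$ is a \emph{solution in $B$} if $u\in W^{1,1}(B)$ vanishes a.e.\ in $B\setminus\Om$, the functions $G^{p-\delta_1}$ and $F^{p-\delta_1}$ are integrable on $B$, and $\int\ip{\ba}{\nabla\phi}=0$ for all Lipschitz $\phi$ vanishing outside $\Om\cap B$.

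Let $\mathcal X(D)$ be the space of all $z\in W^{1,1}(\R^n)$ that vanish a.e.\ outside $D$ and have $|\nabla z|^p\in L^1$. We call $w\in W^{1,1}(B)$ \emph{$\A$-harmonic in $B$} if it vanishes a.e.\ in $B\setminus\Om$, $|\nabla w|^p\in L^1(B)$, and $\int\ip{\A(x,\nabla w)}{\nabla z}=0$ for all $z\in\mathcal X(\Om\cap B)$. Such a function is a solution in $B$ with $\mathbf F=0$ and $F=1$. With these definitions we never need density of smooth functions.

\subsection{Estimates near the natural exponent}

\begin{proposition}\label{p:rh}
There is a universal $\delta_1>0$ such that the following hold.
\begin{enumerate}
\item[(a)] Let $\Phi$ be a gauge with $t|\Phi'|\le\delta_1\Phi$ and with $t^{\delta_1}\Phi(t)$ constant for large $t$. If $u$ is a solution in $2B$ and $L(u,2B)\le\la\le r^{-10n}$, then
\[
\int_B\vp(G)\le C\int_{2B}\big(\vp(\la)+\vp(F)\big).
\]
\item[(b)] If $u$ is a very weak solution of \eqref{pde} with $G^{p-\delta_1},F^{p-\delta_1}\in L^1(\Om)$, then
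\[
\int_\Om G\le C_{R_0}\Big(1+\int_\Om F^{p-\delta_1}\Big)^2\qquad\text{and}\qquad\int_\Om G^p\le C\int_\Om F^p .
\]
\end{enumerate}
\end{proposition}

\begin{proof}
(a) We use the method of Lewis \cite{Le}, with a general gauge. Let $\bar u=(u)_{2B}$ if $\frac32B\subset\Om$, and $\bar u=0$ otherwise. In the second case $u$ vanishes on a fixed portion of $2B$, by \eqref{cork}. Bound $|u-(u)_{2B}|$ by the Riesz potential of $|\nabla u|\one_{2B}$ and split the potential at distance $c\tau r$. In both cases this gives
\begin{equation}\label{hed}
|u-\bar u|/r\le\tau M(G\one_{2B})+C_\tau L(u,2B)\qquad\text{a.e.\ in }2B,\quad 0<\tau<1 .
\end{equation}
Take a cut-off $\one_B\le\chi\le\one_{\frac32B}$ with $|\nabla\chi|\le C/r$, and set
\begin{equation}\label{zg}
z=\chi(u-\bar u),\qquad g=C\,M\big((G+|u-\bar u|/r)\one_{2B}\big),
\end{equation}
with $C\ge1$ so large that $M|\nabla z|\le g$. By \eqref{hed} and two applications of Lemma \ref{l:max}(c),
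\begin{equation}\label{gG}
\int_{2B}\vp(g)\le C\int_{2B}\vp(G)<\infty .
\end{equation}

Testing \eqref{eq} with the truncation $z_t$ gives, for every $t>0$,
\[
\Big|\int_{\{g\le t\}}\ip{\ba}{\nabla z}\Big|\le Ct\int_{2B\cap\{g>t\}}|\ba| .
\]
We integrate against $-\Phi'(t)\,dt$. Fubini's theorem applies because $g^{1-\delta_1}|\ba|\in L^1(2B)$. Since $\int_0^gt|\Phi'|\,dt\le2\delta_1g\Phi(g)$, we obtain
\[
\int_{2B}\Phi(g)\ip{\ba}{\nabla z}\le C\delta_1\int_{2B}g\Phi(g)|\ba| .
\]
By \eqref{mono}, $|\ba|\le C(g^{p-1}+F^{p-1})$ and
\[
\ip{\ba}{\nabla z}\ge c\chi G^p-Cg^{p-1}|u-\bar u|/r-CgF^{p-1}.
\]
Hence \eqref{hed} and the first inequality in \eqref{young} give
\[
\int_B\Phi(g)G^p\le C(\delta_1+\tau)\int_{2B}\vp(g)+C_\tau\int_{2B}\big(\vp(\la)+\vp(F)\big).
\]
Now use the second inequality in \eqref{young} and \eqref{gG}. For any $\varepsilon>0$, if $\delta_1$ and $\tau$ are small in terms of $\varepsilon$, then
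\begin{equation}\label{hole}
\int_B\vp(G)\le\varepsilon\int_{2B}\vp(G)+C_\varepsilon\int_{2B}\big(\vp(\la)+\vp(F)\big).
\end{equation}

The first term on the right is removed by Simon's absorption argument \cite{Si}. Let $k=n(p^++1)$, and let $Y<\infty$ be the supremum of $(\rho/r)^k\int_{B_\rho}\vp(G)$ over all balls $B_\rho$ with $2B_\rho\subset2B$. Cover such a ball by $C(n)$ balls of radius $\rho/4$ centred in it. Apply \eqref{hole} to each of them, with the level $(4r/\rho)^n\la$. This gives $Y\le C\varepsilon Y+C_\varepsilon\int_{2B}(\vp(\la)+\vp(F))$. A universal choice of $\varepsilon$ proves (a).

(b) Let $h=G\one_\Om$, let $\la_0\ge C(n,R_0)(1+\|h\|_{L^1})^2$, and take $\Phi(t)=\min\{1,(t/\la_0)^{-\delta_1}\}$. Put $g=Mh$ where $Mh>\la_0$, and $g=G$ elsewhere. By Lemma \ref{l:max}(d), $\int_\Om\vp(g)\le C\int_\Om\vp(G)$. We repeat the argument above with $z=u$ and $D=\Om$. Only levels $t\ge\la_0$ occur, and there is no cut-off term. For $\delta_1$ universally small we get $\int_\Om\vp(G)\le C\int_\Om\vp(F)$.

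Letting $\la_0\to\infty$ gives the second estimate. For the least allowed $\la_0$ we get
\[
\int_\Om G\le\int_\Om\vp(G)\le C\la_0^{\delta_1}\int_\Om F^{p-\delta_1}\le C_{R_0}\Big(1+\int_\Om G\Big)^{1/2}\int_\Om F^{p-\delta_1},
\]
which gives the first.
\end{proof}

\subsection{Comparison estimates}
The function $u$ need not belong to the energy space of the equations with which we compare it. As in \cite{DSV,BL}, we use a Lipschitz truncation as boundary datum. In part (b) it is essential that the error is linear in $\ka$.

\begin{proposition}\label{p:comp}
For every $\varepsilon\in(0,1)$ there are $\eta\in(0,1)$ and $R_1\in(0,R_0]$, depending on $\varepsilon$ and the standing parameters, with the following property. Let $r\le R_1$, let $u$ be a solution in $4B$, and suppose that
\begin{equation}\label{good}
\la:=L(u,4B)\le r^{-3\beta},\qquad\fint_{4B}F^{p-\delta_1}\le\eta\la^{p_{4B}-\delta_1}.
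\end{equation}
\begin{enumerate}
\item[(a)] There is an $\A$-harmonic $w$ in $B$ with $\osc_Bw\le\la$ and $\fint_B|\nabla u-\nabla w|\le\varepsilon\la$.
\item[(b)] If $4B\subset\Om$, there is a weak solution $v\in W^{1,p_0}(B)$ of $\dv\A_0(\nabla v)=0$ with
\[
\fint_B|\nabla u-\nabla v|\le\tau E(u,4B)+C_\tau\ka\la\qquad\text{for all }\tau\in(0,1).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Let $K=4^k$, where the integer $k$ is large in terms of $\varepsilon$ and $\ka$. We choose $\eta$ and $R_1$ after $k$. In particular $CK\la\le r^{-4\beta}$ and $CKr\le1$. Since $F\ge1$, \eqref{good} forces $\la^{p^+}\ge1/\eta$, so $\la$ is as large as we wish.

\emph{Step 1: truncation of $u$.} Take $\Phi(t)=\min\{(t/\la)^{\delta_1},K^{2\delta_1}(t/\la)^{-\delta_1}\}$ and $\eta\le K^{-2\delta_1}$. Let $\bar u,z,g$ be as in \eqref{zg}. Proposition \ref{p:rh}(a) on $2B$, together with \eqref{gG}, gives
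\begin{equation}\label{gb}
\fint_{B}\vp(g)\le C\la^{p_B}.
\end{equation}
Put $U=z_{K\la}+\bar u$ and $Z=B\cap\{g>K\la\}$. Then $U=0$ on $B\setminus\Om$, $\nabla U=\nabla u$ on $B\setminus Z$, and $|\nabla U|\le CT$ on $B$, where $T=\min\{g,K\la\}$. Where $T\ge\la$ we have
\[
\vp(g)\ge\vp(T)\ge T^p,\qquad\vp(T)\ge(K\la)^{-|p-p_0|}\la^{p_0}(T/\la)^{p_0+\delta_1}.
\]
So \eqref{gb}, \eqref{mom} and H\"older's inequality give
\begin{equation}\label{Ub}
\fint_B(1+|\nabla U|)^p\le C\la^{p_B},\qquad\|\nabla U\|_{p_0+\delta_1/2,B}\le C\la .
\end{equation}
By Lemma \ref{l:max}(b), $\|g\|_{\sigma,B}\le C\la$. On $Z$ we have $K\la g^{p-1}\le K^{-\delta_1}\vp(g)$. Also $F^{p-1}\le(\tau\la)^{p-1}+(\tau\la)^{\delta_1-1}F^{p-\delta_1}$ for every $\tau>0$. Choosing $\tau$ and then $\eta$ small in terms of $k$, we conclude that
\begin{equation}\label{err}
\fint_B\big(|\nabla u-\nabla U|+\la\one_Z\big)\le\frac{C\la}k,\qquad K\la\fint_B|\A(x,\nabla U)-\ba|\le\frac{C\la^{p_B}}k .
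\end{equation}

\emph{Step 2: the comparison function.} Let $(\tilde\A,\tilde p)$ be $(\A,p)$ in case (a), and $(\A_0,p_0)$ in case (b). Let $D=\Om\cap B$, and form $\mathcal X(D)$ with the exponent $\tilde p$. This space is reflexive. The Browder--Minty theorem gives $w=U-y$, with $y\in\mathcal X(D)$, that solves $\dv\tilde\A(x,\nabla w)=0$ for test functions in $\mathcal X(D)$.

Put $\tilde g=M((1+|\nabla U|+|\nabla w|)\one_B)$. Testing with $y$, and using \eqref{Ub} and Lemma \ref{l:max} with $\Phi=1$, we get
\[
\fint_B\tilde g^{\tilde p}\le C\la^{p_B},\qquad\|\tilde g\|_{\sigma,B}\le C\la .
\]
Note that $\sum_j2^j\la\one_{\{\tilde g>2^j\la\}}\le2\tilde g$. Hence one of the levels $\tilde\la=2^j\la$, $k<j\le2k$, satisfies, with $\tilde Z=B\cap\{\tilde g>\tilde\la\}$,
\begin{equation}\label{pig}
\tilde\la\fint_B\one_{\tilde Z}\,\tilde g^{\tilde p-1}\le\frac{C\la^{p_B}}k,\qquad\fint_B\one_{\tilde Z}\,\tilde g\le\frac{C\la}k .
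\end{equation}
Let $S=(\mu^2+|\nabla U|^2+|\nabla w|^2)^{1/2}$, so that $|\nabla y|/2\le S\le\tilde g$ on $B$. Test the equations for $u$ and $w$ with $y_{\tilde\la}$. By \eqref{mono}, \eqref{err} and \eqref{pig},
\begin{equation}\label{J}
J:=\fint_B\one_{B\setminus\tilde Z}\,S^{\tilde p-2}|\nabla y|^2\le\frac{C\la^{p_B}}k+C\fint_B|\tilde\A(x,\nabla U)-\A(x,\nabla U)|\,|\nabla y_{\tilde\la}| .
\end{equation}

\emph{Step 3: proof of (a).} The last term in \eqref{J} vanishes. On the set $P=\{x\in B\setminus\tilde Z:|\nabla y|>\tau(\la+S)\}$, the integrand of $J$ is at least $\la^p/C_\tau$. So $|P|\le C_\tau k^{-1/2}|B|$ by \eqref{mom}. Therefore
\[
\fint_B|\nabla u-\nabla w|\le C\la\big(\tau+(C_\tau k^{-1/2})^{1-1/\sigma}+k^{-1}\big).
\]
This is at most $\varepsilon\la$ if $\tau$ is small and $k$ is large. Testing with $(w-\sup_BU)^+$ and $(\inf_BU-w)^+$ gives $\osc_Bw\le\osc_BU\le CK\la r\le\la$.

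\emph{Step 4: proof of (b).} We take $v=w$, and recall that $\la^{p_0}\approx\la^{p_B}$. By Lemma \ref{l:freeze}, the last integrand in \eqref{J} is at most $\Xi|\nabla U|^{p_0-1}|\nabla y_{\tilde\la}|+C\tilde g$. On $\tilde Z$, the first summand contributes at most $Ck^{-1/p^+}\la^{p_0}$, by H\"older's inequality, \eqref{Ub} and \eqref{pig}. On $B\setminus\tilde Z$ it contributes at most
\[
J^{1/2}\Big(\fint_B\Xi^2|\nabla U|^{2p_0-2}S^{2-p_0}\Big)^{1/2}\le J^{1/2}\Big(\fint_B\Xi^2|\nabla U|^{b_0}S^{p_0-b_0}\Big)^{1/2}\le C\ka\la^{p_0/2}J^{1/2}.
\]
Here the extra integrability in \eqref{Ub} leaves room for $\Xi^2$ in H\"older's inequality. For $k$ and $\la$ large we obtain $J\le C\ka^2\la^{p_0}$.

Now let $P=\{x\in B\setminus\tilde Z:S<\la/4\}$. Outside $P\cup\tilde Z$ we have $S^{2-p_0}\le C\la^{1-p_0}S$. By the Cauchy--Schwarz inequality, this part of $B$ contributes at most $C\ka\la$ to $\fint_B|\nabla y|$. On $P$,
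\[
|\nabla y|\le\tau\la+C_\tau\la^{1-p_0}S^{p_0-2}|\nabla y|^2 .
\]
Together with \eqref{err} and \eqref{pig}, and for $k\ge1/\ka$, this gives
\[
\fint_B|\nabla u-\nabla v|\le\tau\la\frac{|P\setminus Z|}{|B|}+C_\tau\ka\la .
\]
It remains to show that $\la|P\setminus Z|\le CE(u,4B)|B|$, and then to rename $\tau$. This is trivial if $E(u,4B)\ge\la/4$. Otherwise $|(\nabla u)_{4B}|\ge\la-1-\la/4\ge\la/2$, while $|\nabla u|<\la/4$ on $P\setminus Z$. So it follows from Chebyshev's inequality.
\end{proof}

\subsection{The homogeneous problem in the interior}

\begin{lemma}\label{l:int}
Let $w$ be $\A$-harmonic in $B\subset\Om$, with $L(w,B)\le r^{-2\beta}$. Then $\|\nabla w\|_{t,\frac12B}\le C_*L(w,B)$ for $1\le t\le c/\ka$.
\end{lemma}

\begin{proof}
Write $E(B')=E(w,B')$. Let $B'\subset B$ have radius $\rho$, and suppose $L(w,B')\le\rho^{-3\beta}$. If $L(w,B')\ge1/\eta$, then Proposition \ref{p:comp}(b) and Lemma \ref{l:dec} give, for $\theta\le1/4$,
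\[
E(\theta B')\le C\theta^{\alpha_0}E(B')+C\theta^{-n}\big(\tau E(B')+C_\tau\ka L(w,B')\big).
\]
Otherwise $E(\theta B')\le2\theta^{-n}/\eta$. Fix $\theta$ and then $\tau$ universally small. Put $h=|\nabla w|+H$ with $H=C_*L(w,B)$, where $C_*$ is large. In both cases,
\begin{equation}\label{exc}
E(\theta B')\le\tfrac14E(B')+C_1\ka(h)_{B'}
\end{equation}
with a universal $C_1\ge1$.

Fix $x\in\frac34B$ and let $B_j=B_{\theta^jr/4}(x)$. We claim that
\[
E(B_j)\le4C_1\ka(h)_{B_j},\qquad(h)_{B_j}\le2H\theta^{-j\beta}\qquad(j\ge0).
\]
For $j=0$ this holds if $C_*$ is large. Assume it for $j$. The second inequality shows that \eqref{exc} applies to $B_j$. The first gives
\[
|(h)_{B_{j+1}}-(h)_{B_j}|\le2\theta^{-n}E(B_j)\le8C_1\theta^{-n}\gamma\beta\,(h)_{B_j}.
\]
For $\gamma_1$ universally small, $8C_1\theta^{-n}\gamma\beta\le\min\{\frac12,\beta\log\frac1\theta\}$. Hence $\frac12(h)_{B_j}\le(h)_{B_{j+1}}\le\theta^{-\beta}(h)_{B_j}$. By \eqref{exc}, $E(B_{j+1})\le2C_1\ka(h)_{B_j}\le4C_1\ka(h)_{B_{j+1}}$. This proves the claim.

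Every cube $Q$ centred in $\frac34B$ with diameter at most $r/4$ lies in such a ball $B_j$ of comparable size. Thus $\fint_Q|h-(h)_{B_j}|\le C\ka(h)_{B_j}$. As $\ka$ is small, $\fint_Q|h-(h)_Q|\le C\ka(h)_Q$. Now cover $\frac12B$ by cubes and apply Lemma \ref{l:gr}.
\end{proof}

\subsection{The homogeneous problem at the boundary}
In this subsection $w$ is $\A$-harmonic in $B$ and
\begin{equation}\label{hyp}
L:=L(w,B)\le r^{-3\beta/2},\qquad\osc_Bw\le r^{-2n}.
\end{equation}
We write $d(x)=\dist(x,\partial\Om)$. We first need two estimates of De Giorgi type.

\begin{lemma}\label{l:dg}
\begin{enumerate}
\item[(a)] If $\la$ is admissible for a ball $B_\rho\subset B$ and $|w|\le\la\rho$ on $B_\rho$, then $L(w,\frac12B_\rho)\le C\la$.
\item[(b)] If $\frac18B$ meets $\partial\Om$, then $|w|\le CLr$ on $\frac12B$.
\end{enumerate}
\end{lemma}

\begin{proof}
In the situation of (a), let $\chi$ be a cut-off in $B_\rho$ with $|\nabla\chi|\le T/\rho$, $T\ge1$. For $k\ge0$ put $\phi=\chi^{p^+}(w-k)^+$ and $P=\{\chi>0,\ w>k\}$. Testing with $\phi$ gives $\int_P\chi^{p^+}|\nabla w|^p\le CT^{p^+}\int_P\la^p$. With $\omega=\la^{p-p_{B_\rho}}$ we have
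\[
|\nabla w|/\la\le1+\omega^{-1/(p^--1)}+\omega(|\nabla w|/\la)^p .
\]
So H\"older's inequality and \eqref{mom} give
\begin{equation}\label{cac}
\fint_{B_\rho}|\nabla\phi|\le CT^{p^+}\la\,(|P|/|B_\rho|)^{1-\frac1{2n}}.
\end{equation}
The same holds for $-w$, because $-\A(x,-\zeta)$ satisfies the same assumptions. Taking $k=0$ proves (a).

In (b), $w$ vanishes on a fixed portion of $B$. So $|w|\le r^{-2n}$ and $\fint_B|w|\le CLr$. Let $m=\esssup_B(\dist(x,\partial B)/r)^n|w|$, and choose a Lebesgue point $y$ where this expression is at least $m/2$. Put $S=|w(y)|$ and $\rho=\dist(y,\partial B)/2$. Then $|w|\le\la\rho$ on $B_\rho(y)$ with $\la=2^{n+1}S/\rho$. If $\la\le1$, then $m\le r$ and we are done.

Otherwise $\la$ is admissible for $B_\rho(y)$. We may assume $w(y)>0$. Let
\[
a_j=\big|B_{(1+2^{-j})\rho/2}(y)\cap\{w>(\tfrac12-2^{-j-2})S\}\big|\big/|B_\rho| .
\]
By \eqref{cac} and Sobolev's inequality in $W^{1,1}$, $a_{j+1}\le C^{j+1}a_j^{(2n-1)/(2n-2)}$. If $a_0$ were below a universal constant, then $a_j\to0$, and so $w(y)\le S/2$, which is false. Hence $S\le C\fint_{B_\rho(y)}|w|$, and $m\le C\fint_B|w|\le CLr$.
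\end{proof}

The next lemma replaces the approximation of $\Om$ by convex domains. Condition \eqref{flat} makes $d$ concave up to a relative error $O(\ka)$ at the scale $d$. The strict concavity of $t^{1-\alpha}$ beats this error when $\alpha$ is a large multiple of $\ka$.

\begin{lemma}\label{l:bar}
There is a universal $C_2$ such that, with $\alpha=C_2\ka$, the following holds. If $\frac18B$ meets $\partial\Om$, then $|w|\le C_*Lr^\alpha d^{1-\alpha}$ a.e.\ in $\Om\cap\frac14B$.
\end{lemma}

\begin{proof}
Once $C_2$ is fixed, we decrease $\gamma_1$ so that $\alpha\le\min\{\frac14,\beta\}$. The universal constants in this proof do not depend on such $\alpha$. By symmetry it suffices to bound $w$ from above. Fix a Lebesgue point $x_0\in\Om\cap\frac14B$. For $\tau=2^{-j}r$, $j\ge0$, put
\[
\Psi_\tau(x)=r^\alpha(d(x)+\tau)^{1-\alpha}+|x-x_0|,\qquad m(\tau)=\esssup_{\Om\cap\frac12B}\ w^+/\Psi_\tau .
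\]
It is enough to show that $m(\tau)\le m_0:=C_*L$ for all these $\tau$. For $\tau=r$ this follows from Lemma \ref{l:dg}(b). Suppose that it first fails at $\tau$. Then $m:=m(\tau)\le2m(2\tau)$, so $m_0<m\le2m_0$.

\emph{Step 1: an almost touching point.} Choose a Lebesgue point $y\in\Om\cap\frac12B$ with $w(y)\ge m\Psi_\tau(y)-\ka m\tau$, and put $D=d(y)+\tau$. Since $\Psi_\tau\ge\tau$, Lemma \ref{l:dg}(b) gives $\Psi_\tau(y)\le CLr/m_0$. If $C_*$ is large, it follows that $B':=B_{D/2}(y)\subset\frac12B$ and $(D/r)^\alpha\le\ka$.

Put $\la=m(r/D)^\alpha$ and $m_1=m|y-x_0|$. Then $m\le\ka\la$. By \eqref{hyp}, $2\la\le D^{-2\beta}$. We may also assume $\ka\la^{p^--1}\ge1$. By the choice of $y$,
\begin{equation}\label{low}
w(y)\ge m_1+\la D(1-\ka).
\end{equation}

\emph{Step 2: geometry.} Let $z\in\partial\Om$ be nearest to $y$, and let $\nu$ be given by \eqref{flat} for $B_{4D}(z)$. Write $\bar x=(x-y)/D$. For $x\in\Om\cap B'$ and $s$ slightly larger than $\ip{x-z}{\nu}+4\ka D$, the point $x-s\nu$ lies in $B_{4D}(z)\setminus\Om$. Since $\ip{y-z}{\nu}\le d(y)$, we get
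\[
d(x)+\tau\le D(1+\ip{\bar x}{\nu}+4\ka).
\]
We insert this in $w\le m\Psi_\tau$, and use $m\le\ka\la$ and the fact that $w=0$ outside $\Om$. This gives
\begin{equation}\label{up}
w\le m_1+\la D\big[(1+\ip{\bar x}{\nu})^{1-\alpha}+9\ka\big]\qquad\text{a.e.\ in }B'.
\end{equation}

\emph{Step 3: a barrier.} With $c_1=\Lambda_0/(8n\Lambda_1)$, define on $B'$
\[
\psi=m_1+\la D\big[(1+\ip{\bar x}{\nu})^{1-\alpha}+9\ka-c_1\alpha(\tfrac14-|\bar x|^2)\big].
\]
Then $\psi>0$ and $\la/2\le|\nabla\psi|\le2\la$. Let $\A_0,p_0,\Xi$ be given by Lemma \ref{l:freeze} for $B'$. By \eqref{str},
\[
\dv\A_0(\nabla\psi)\le\frac{\la\alpha}D|\nabla\psi|_\mu^{p_0-2}\Big(-\frac{\Lambda_0}4+2c_1n\Lambda_1\Big)=0 .
\]

\emph{Step 4: comparison with the barrier.} For $k>0$, the function $(w-\psi-k\la D)^+$ vanishes near $\partial B'$ by \eqref{up}, and it vanishes outside $\Om$. So it is a test function for $w$. Put $P_k=B'\cap\{w-\psi>k\la D\}$ and $\xi=\nabla(w-\psi)/\la$. By Step 3,
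\[
\int_{P_k}\ip{\A(x,\nabla w)-\A(x,\nabla\psi)}{\xi}\le\int_{P_k}\ip{\A_0(\nabla\psi)-\A(x,\nabla\psi)}{\xi}.
\]
We have $\mu+|\nabla w|+|\nabla\psi|\approx\la(1+|\xi|)$. With $\omega=\la^{p-p_0}$, \eqref{mono} and Lemma \ref{l:freeze} therefore give
\[
\int_{P_k}\omega\min\{|\xi|,|\xi|^{b_0}\}\,|\xi|\le C_3\int_{P_k}\Xi|\xi|<\infty .
\]
Let $Y=2C_3\Xi/\omega$ and $H=Y+Y^{1/b_0}$, so that $\|H\|_{4n,B'}\le C\ka$. Where $|\xi|\ge H$, the integrand on the left is at least $2C_3\Xi|\xi|$. Hence $\int_{P_k}\Xi|\xi|\le2\int_{P_k}\Xi H$. Put $a_k=|P_k|/|B'|$. Since $\Xi\ge\ka$ and $\|\Xi\|_{4n,B'}\le C\ka$, we obtain
\[
\int_{P_k}|\xi|\le C\ka\,a_k^{1-\frac1{2n}}|B'| .
\]
Sobolev's inequality gives $(k'-k)a_{k'}^{1-1/n}\le C\ka a_k^{1-1/(2n)}$ for $k'>k>0$. By Stampacchia's iteration, $a_k=0$ for $k=C_4\ka$, with $C_4$ universal.

Thus $w(y)\le\psi(y)+C_4\ka\la D$. Combined with \eqref{low}, this yields $c_1\alpha/4\le(10+C_4)\ka$. This is false if $C_2=8(10+C_4)/c_1$.
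\end{proof}

\begin{proposition}\label{p:hom}
There is a universal $c_2>0$ such that, with $t=c_2/\ka$, every $\A$-harmonic function in $B$ satisfying \eqref{hyp} obeys $\|\nabla w\|_{t,\frac1{16}B}\le C_*L(w,B)$.
\end{proposition}

\begin{proof}
We may assume $t\ge2$, by decreasing $\gamma_1$. If $\frac18B$ does not meet $\partial\Om$, then either $w=0$ there or Lemma \ref{l:int} applies.

Otherwise let $x\in\Om\cap\frac1{16}B$ and $\rho=d(x)/2$, so that $B_\rho(x)\subset\Om\cap\frac14B$. Lemmas \ref{l:bar} and \ref{l:dg}(a) give $L(w,B_{\rho/2}(x))\le C_*L(r/\rho)^\alpha\le\rho^{-2\beta}$. By Lemma \ref{l:int}, $\|\nabla w\|_{t,B_{\rho/4}(x)}\le C_*L(r/\rho)^\alpha$. A Vitali covering yields
\[
\int_{\frac1{16}B}|\nabla w|^t\le C_*L^t\int_{\Om\cap\frac14B}(r/d)^{\alpha t}.
\]
By \eqref{cork}, every small cube has a dyadic subcube of a fixed generation that misses $\partial\Om$. Iterating this gives $|B\cap\{d<\tau r\}|\le C\tau^{\alpha_1}|B|$ with $\alpha_1=\alpha_1(n)>0$. So the last integral is at most $C|B|$ if $\alpha t=C_2c_2\le\alpha_1/2$.
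\end{proof}

\section{Covering arguments}\label{s:cov}

Fix $\delta=\delta_1/(2p^+)$. We use a level set argument in the spirit of \cite{CP,Sh}, with a dyadic maximal function similar to that of \cite{DS}. In this section $C$ may depend also on $\gamma$, $\beta$ and $q_{\log}$.

\begin{proposition}\label{p:cov}
There are a universal $c_0>0$ and a radius $R_2>0$, depending on the standing parameters and $q_{\log}$, with the following property. Let $B=B_r(x_0)$ with $r\le R_2$, and let $u$ be a solution in $2B$. Suppose that $1-\delta\le q\le c_0/\ka$ on $2B$ and that
\begin{equation}\label{morrey}
L(u,B_\rho)\le\rho^{-\beta}\qquad\text{for all balls }B_\rho\subset2B .
\end{equation}
Then \eqref{loc} holds.
\end{proposition}

\begin{proof}
Let $s=pq$ and $t=c_2/\ka$. We take $c_0\le c_2/(4p^+)$, so that $s\le t/4$ on $2B$. For a cube $Q$ with centre $x_Q$ and side $\ell(Q)$, let $B_Q$ be the concentric ball of radius $64\sqrt n\,\ell(Q)$. Cover $B$ by $C(n)$ cubes $Q_0$ of side comparable to $r$ with $B_{Q_0}\subset2B$, and fix one of them. For $x\in Q_0$ define
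\[
\mathcal M(x)=\sup\{L(u,B_Q):\ x\in Q,\ Q\text{ a dyadic subcube of }Q_0\}.
\]
Then $G\le\mathcal M$ a.e. Let $\la\ge\la_0:=L(u,B_{Q_0})$. The set $\{\mathcal M>\la\}$ is the disjoint union of the maximal dyadic cubes $Q$ with $L(u,B_Q)>\la$. They satisfy $L(u,B_Q)\le2^n\la$.

\emph{Step 1: the weight $\la^s$.} For such a cube put $s_Q=p_{B_Q}q(x_Q)$ and $\omega_s=\la^{s-s_Q}$. Let $\rho$ be the radius of $B_Q$. By \eqref{morrey}, $\la\le\rho^{-\beta}$. The log-H\"older continuity of $q$ gives
\[
\omega_s^{\pm1}\le C\rho^{-(c_0/\gamma)|p-p_{B_Q}|}\qquad\text{on }5B_Q\cap2B .
\]
By \eqref{jn}, for any prescribed universal $m$ and $c_0$ universally small,
\begin{equation}\label{ws}
\int_{5B_Q\cap2B}(\omega_s^m+\omega_s^{-m})\le C|Q| .
\end{equation}
In particular $\int_Q\la^s\approx\int_{5B_Q\cap2B}\la^s\approx\la^{s_Q}|Q|$.

\emph{Step 2: good cubes.} Let $N>256^n$, and let $\eta$ be given by Proposition \ref{p:comp} for $\varepsilon=N^{-t}$. Call $Q$ \emph{good} if the second condition in \eqref{good} holds with $B_Q$ in place of $4B$. For a good cube, Propositions \ref{p:comp}(a) and \ref{p:hom}, applied on $\frac14B_Q$, give a function $w$ with
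\[
\fint_{\frac14B_Q}|\nabla u-\nabla w|\le CN^{-t}\la,\qquad\|1+|\nabla w|\|_{t,\frac1{64}B_Q}\le C\la ,
\]
where $C$ is independent of $N$.

Suppose $x\in Q$ and $L(u,B_{Q'})>N\la$ for a dyadic cube $Q'\ni x$. Then $Q'\subset Q$ by maximality, and $\ell(Q')\le\ell(Q)/128$ because $N>256^n$. So $B_{Q'}\subset\frac1{64}B_Q$. The weak $(1,1)$ and $(t,t)$ inequalities for $M$ now give $|Q\cap\{\mathcal M>N\la\}|\le CN^{-t}|Q|$. By \eqref{ws} and the Cauchy--Schwarz inequality,
\[
\int_{Q\cap\{\mathcal M>N\la\}}(N\la)^s\le CN^{t/4-t/2}\int_Q\la^s\le\frac12\int_Q\la^s
\]
for $N$ large. This fixes $N$, and then $\eta$ and $R_2$.

\emph{Step 3: the other cubes.} If $Q$ is not good, then $\fint_{B_Q}\omega(F/\la)^{p-\delta_1}>\eta$, where $\omega=\la^{p-p_{B_Q}}$. The set $\{F\le\eta\la/4\}$ contributes at most $\eta/2$. By the choice of $\delta$ we have $p-\delta_1\le\vartheta_0s$ with $\vartheta_0=(1-2\delta)/(1-\delta)<1$. Put $\vartheta=(1+\vartheta_0)/2$. H\"older's inequality with exponent $\vartheta/\vartheta_0$, \eqref{mom} and \eqref{ws} give
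\[
1\le C\fint_{B_Q}\one_{\{F>\eta\la/4\}}\,\omega_s\,(F/\la)^{\vartheta s}.
\]
Consequently $\int_{5B_Q\cap2B}\la^s\le C\int_{B_Q\cap\{F>\eta\la/4\}}\la^{(1-\vartheta)s}F^{\vartheta s}$. We sum this over a disjoint Vitali subfamily of these balls.

\emph{Step 4: summation.} Let $\la_k=N^k\la_0$ and $S_k=\int_{\{\mathcal M>\la_k\}}\la_k^s<\infty$. Steps 2 and 3 show that
\[
S_{k+1}\le\frac12S_k+C\int_{2B\cap\{F>\eta\la_k/4\}}\la_k^{(1-\vartheta)s}F^{\vartheta s}.
\]
Summing the geometric series in $\la_k$, we get $\sum_kS_k\le2S_0+C\int_{2B}F^s$. Hence
\[
\int_{Q_0}G^s\le\int_{Q_0}\la_0^s+C\sum_kS_k\le C\int_{Q_0}\la_0^s+C\int_{2B}F^s .
\]
Finally $\la_0\le CL(u,2B)$. The computation of Step 1, applied to $2B$, gives $\int_{2B}L(u,2B)^s\le C|B|L(u,2B)^{p_Bq(x_0)}$.
\end{proof}

\section{Calder\'on--Zygmund type estimates}\label{s:cz}

Fix $\gamma_0=\min\{\gamma_1,c_0/(8n)\}$. Constants $C$ now depend on the quantities listed in Theorem \ref{t:loc}. The exponent $\varkappa$ depends only on $n,p^+,q^+$ and may grow from line to line. Since $p-\delta_1\le(1-\delta)p\le pq$, the function $u$ is a solution in every ball, and Proposition \ref{p:rh}(b) applies.

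\begin{proof}[Proof of Theorem \ref{t:loc}]
Choose $r_0=r_0(q_{\log})\le1/4$ so that $q$ oscillates by at most $1$ on $B_{r_0}(x_0)$. Let $J\ge0$ be the least integer such that $q\le2^{J+2}$ on this ball. If $J\ge1$, then $q\ge2^{J+1}-1\ge2^J$ there. In all cases $2^J\le2q^+$.

For $0\le j\le J$ put $\beta_j=2n2^{-j}$ and $\ka_j=\gamma_0\beta_j$. Then $\ka_j\ge\gamma_0/q^+$, so \eqref{stand} holds with $\gamma=\gamma_0$ and $\beta=\beta_j$. Moreover $c_0/\ka_j\ge2^{j+2}$. We claim that for $0\le j\le J$,
\begin{equation}\label{boot}
L(u,B_\rho)\le\rho^{-\beta_j}\qquad\text{for all }B_\rho\subset B_{2^{-j}r_0}(x_0)\text{ with }\rho\le C^{-1}X^{-\varkappa}.
\end{equation}
For $j=0$ this follows from Proposition \ref{p:rh}(b), which gives $L(u,B_\rho)\le CX^2\rho^{-n}$.

Assume \eqref{boot} for some $j<J$. Cover $B_{2^{-j-1}r_0}(x_0)$, with bounded overlap, by balls of radius $C^{-1}X^{-\varkappa}$. On each of them apply Proposition \ref{p:cov} with $\beta=\beta_j$ and the constant exponent $2^{j+1}$. Since $2^{j+1}\le q$ on $B_{r_0}(x_0)$, we obtain
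\[
\int_{B_{2^{-j-1}r_0}(x_0)}G^{2^{j+1}}\le CX^\varkappa .
\]
By H\"older's inequality, $L(u,B_\rho)\le CX^\varkappa\rho^{-\beta_{j+1}/2}$ for the balls contained in $B_{2^{-j-1}r_0}(x_0)$. This gives \eqref{boot} for $j+1$, with new $C$ and $\varkappa$.

Since $q\le2^{J+2}\le c_0/\ka_J$ on $B_{r_0}(x_0)$, we may finally apply Proposition \ref{p:cov} with $\beta=\beta_J$ and the exponent $q(\cdot)$ itself.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:glob}]
Cover $\Om$, with bounded overlap, by balls $B_i$ of radius $r=C^{-1}X^{-\varkappa}$. Summing \eqref{loc} and using $L(u,2B_i)\le CX^2r^{-n}$ gives the first estimate.

For \eqref{expl}, take $\gamma=\gamma_0/q^+$ and $\beta=2n$. Then \eqref{stand} holds and $q^+\le c_0/\ka$. Let $M_0=1+\int_\Om|\ff|^p$. Proposition \ref{p:rh}(b) gives $\int_\Om G^p\le CM_0$. So \eqref{morrey}, and hence \eqref{loc}, holds on balls $B_i$ of radius $r=(CM_0)^{-1/n}$. By Lemma \ref{l:max}(a), $L(u,2B_i)^{p_{B_i}}\le C\fint_{2B_i}G^p$. Thus the first terms in \eqref{loc}, multiplied by $|B_i|$, add up to at most
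\[
Cr^{-n(q^+-1)}\sum_i\Big(\int_{2B_i}G^p\Big)^{q^+}\le CM_0^{2q^+-1}.\qedhere
\]
\end{proof}

\appendix
\section{Proof of Theorem \ref{t:ex}}

We start from a homogeneous solution of a linear isotropic equation, of the kind studied by Piccinini and Spagnolo \cite{PS}. We then choose $p(\cdot)$ so that it becomes $p(x)$-harmonic. We use polar coordinates $(r,\theta)$.

For $k>0$ let $\varrho(\theta)=e^{k\cos2\theta}$. Let $\alpha^2$, with $\alpha>0$, be the first nonzero eigenvalue of the periodic problem $-(\varrho g')'=\alpha^2\varrho g$, and let $g$ be an eigenfunction. It is smooth, and $g^2+g'^2>0$ by uniqueness for the ordinary differential equation.

Consider the function that equals $1$ for $|\theta|\le\pi/4$, equals $-1$ for $|\theta-\pi|\le\pi/4$, and is linear in between. It has $\varrho$-mean zero, and its Rayleigh quotient tends to $0$ as $k\to\infty$. So we can fix $k$ with $\alpha\le1-1/q$. The functions $U=r^\alpha g$ and $V=-\alpha^{-1}r^\alpha\varrho g'$ belong to $W^{1,2}_{\rm loc}(\R^2)$ and satisfy
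\[
\varrho\nabla U=\nabla^\perp V:=(\partial_2V,-\partial_1V),\qquad|\nabla U|=r^{\alpha-1}e^{h(\theta)}
\]
with a smooth function $h$.

For small $r>0$ put
\[
p_1=\frac{\log\varrho}{\log|\nabla U|}=\frac{k\cos2\theta}{(1-\alpha)\log(1/r)+h(\theta)},\qquad p_1(0)=0 .
\]
Then $|p_1|\le C/\log(1/r)$ and $|\nabla p_1|\le C/r$. Let $|y|\le|x|$ be small. If $|x-y|\le|x|^2$, the gradient bound gives $|p_1(x)-p_1(y)|\le C|x-y|^{1/2}$. Otherwise the size bound gives $|p_1(x)-p_1(y)|\le C/\log(1/|x-y|)$. So $p_1$ is log-H\"older continuous near the origin.

Choose smooth cut-offs $\chi_1,\chi$ supported in a small disc about the origin, with $\chi=1$ near the origin and $\chi_1=1$ on the support of $\chi$. Put $p=2+\chi_1p_1$ and $u=\chi U$. If the disc is small enough, then $p$ takes values in $[3/2,5/2]$. Near the origin $|\nabla u|^{p-2}=\varrho$. Hence
\[
\mathbf F:=|\nabla u|^{p-2}\nabla u-\nabla^\perp(\chi V)
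\]
vanishes near the origin and is bounded. Define $\ff\in L^\infty(\Om)$ by $|\ff|^{p-2}\ff=\mathbf F$.

Near the origin $|\nabla u|^p=\varrho|\nabla U|^2\approx r^{2\alpha-2}$, so $u\in W^{1,p(\cdot)}_0(\Om)$. Since $\nabla^\perp(\chi V)$ is divergence free, $u$ is the weak solution of \eqref{pde}. As $(1-\alpha)q\ge1$, we have $|\nabla u|^p\notin L^q(\Om)$. \qed

\medskip
Adding dummy variables to $U$ and $p$ near the origin shows that the interior estimate fails for log-H\"older exponents in every dimension $n\ge2$, even with $\ff=0$.

\end{document}
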